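\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{definition}{Definition}

\def\FF{\mathbb{F}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\fn{\lfloor n/2 \rfloor}
\def\cn{\lceil n/2 \rceil}

\begin{document}

\title{Minimum fibres and disjoint maximal antichains\\ in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fibre is a family of subsets of $\{1,\dots,n\}$ that meets every maximal antichain. The sets comparable to a given set always form a fibre, called a cone. Lonc and Rival conjectured in 1987 that no fibre is smaller than the smallest cone, which has $2^{\fn}+2^{\cn}-1$ members. The best lower bound in the literature appears to be about $2^{0.376n}$.

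We prove the conjecture for every $n$, and we show that every fibre of minimum size is a cone. Our construction resembles a device from Elizalde's bijections for pairs of lattice paths: flipping the same steps in two paths preserves the positions where they disagree. We turn such flips into maximal antichains, and then adapt the flips to a given fibre.

The construction also gives $2^{\fn}+1$ explicit pairwise disjoint maximal antichains, which is optimal up to a factor of $3$, and a sharp product inequality for monotone Boolean functions.
\end{abstract}

\section{Introduction}

Let $n\ge1$, and let $\B_n$ be the set of subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. An {\em antichain} is a family of pairwise incomparable sets. It is {\em maximal} if every set in $\B_n$ is comparable to one of its members. A {\em fibre} is a family $\F\subseteq\B_n$ that has a member in common with every maximal antichain. Since $\{\emptyset\}$ and $\{[n]\}$ are maximal antichains, every fibre contains $\emptyset$ and $[n]$.

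The {\em cone} of a set $S$ is the family $\C(S)=\{T\in\B_n:T\subseteq S\text{ or }T\supseteq S\}$. Every cone is a fibre, by the definition of maximality. The size of $\C(S)$ is $2^{|S|}+2^{n-|S|}-1$, which is smallest exactly when $|S|\in\{\fn,\cn\}$. We denote this smallest size by
$$c_n=2^{\fn}+2^{\cn}-1.$$
Lonc and Rival~\cite{LR} conjectured that $c_n$ is the minimum size of a fibre. Duffus, Sands and Winkler~\cite{DSW} proved a lower bound of order $1.25^n\approx2^{0.322n}$, and Andoni, Dallant, Kozma and Yu~\cite{ADKY} recently raised it to about $2^{0.376n}$. Our main result settles the conjecture.

\begin{theorem}\label{thm:main}
Every fibre of $\B_n$ has at least $c_n$ members. The fibres with exactly $c_n$ members are the cones $\C(S)$ with $|S|\in\{\fn,\cn\}$.
\end{theorem}

To bound a fibre from below we need many maximal antichains. We will get them from {\em upsets}, that is, families closed under taking supersets. The empty family counts as an upset. The {\em border} of an upset $\U$ consists of its minimal members and its {\em maximal non-members}, which are the maximal sets in $\B_n\setminus\U$.

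\begin{lemma}\label{lem:border}
The border of every upset contains a maximal antichain.
\end{lemma}

\begin{proof}
Let $\A$ consist of the minimal members of $\U$, together with those maximal non-members that are not contained in any minimal member. A member of $\U$ is never contained in a non-member, so $\A$ is an antichain. Every set in $\U$ contains a minimal member. Every other set is contained in a maximal non-member, which either belongs to $\A$ or is contained in a member of $\A$. Hence $\A$ is maximal.
\end{proof}

The upsets that we use can be illustrated by lattice paths. A subset of $[m]$ encodes a path with $m$ steps $U$ and $D$, by listing the positions of the $U$ steps. For $n=2m$, a subset of $[n]$ then encodes a pair of paths $(P,Q)$, where the elements $i$ and $m+i$ record the $i$th steps of $P$ and $Q$. In his bijections for non-crossing paths, Elizalde~\cite{Eli} separates the positions where $P$ and $Q$ agree from those where they disagree, and he {\em flips} (exchanges $U$ and $D$ in) the same steps of both paths. Such simultaneous flips leave the set of disagreement positions unchanged.

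Here is how this invariant bears on fibres. For $I\subseteq[m]$, let $\U_I$ be the upset of pairs in which both paths have a $U$ step at some common position in $I$. Its minimal members are the sets $\{i,m+i\}$ with $i\in I$, which describe the basic simultaneous flips. Its maximal non-members are the pairs that disagree at each position in $I$ and have two $U$ steps at each other position. For example, if $m=2$ and $I=\{1\}$, the border is the maximal antichain $\{\{1,3\},\{1,2,4\},\{2,3,4\}\}$.

A maximal non-member of $\U_I$ determines $I$, as its set of disagreement positions. Thus, by Lemma~\ref{lem:border}, a fibre that contains none of the $m$ sets $\{i,m+i\}$ has at least $2^m$ members. This is the right order of magnitude, but a fibre can afford to contain these $m$ sets. We therefore let other groups of steps be flipped together, keeping an analogue of the disagreement set. The parenthesis matching that selects the flipped steps in~\cite{Eli} is not needed here, and its place is taken by linear algebra over $\FF_2$. One choice of groups, which does not depend on the fibre, gives the following result.

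\begin{theorem}\label{thm:disjoint}
For $n\ge2$, there are $2^{\fn}+1$ pairwise disjoint maximal antichains in $\B_n$.
\end{theorem}

Since a cone meets every maximal antichain, there cannot be more than $c_n<3\cdot2^{\fn}$ disjoint ones. To obtain the exact value in Theorem~\ref{thm:main}, we choose the groups according to the fibre.

Section~\ref{sec:flips} describes the construction, proves Theorem~\ref{thm:disjoint}, and reduces Theorem~\ref{thm:main} to a statement about labelings by vectors. Section~\ref{sec:boolean} restates the construction for monotone Boolean functions, and Section~\ref{sec:related} relates it to earlier work. The statement about labelings is proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some questions that remain.

\section{The antichains for a space of flips}\label{sec:flips}

We write $S+T$ for the symmetric difference of $S$ and $T$. In terms of paths, this is the result of flipping the steps of $S$ in the positions $T$. With this operation, $\B_n$ is a vector space of dimension $n$ over $\FF_2$. All vector spaces below are over $\FF_2$.

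\subsection{The upset $\U(\L,b)$}

Let $\L$ be a subspace of $\B_n$, which we regard as the space of allowed flips. Its minimal nonempty members are called {\em circuits}.

\begin{definition}
Given a linear map $b:\L\to\FF_2$, let $\U(\L,b)$ be the upset of all sets that contain some $T\in\L$ with $b(T)=1$.
\end{definition}

When $\L$ is the space of simultaneous flips of two paths, these are the upsets $\U_I$ from the introduction. The next lemma shows that, in general, $b$ plays the role of the disagreement set.

\begin{lemma}\label{lem:flip}
Every minimal member of $\U(\L,b)$ is a circuit of $\L$. If $H$ is a maximal non-member, then for each $h\in[n]\setminus H$ there is a set $T_h\in\L$ with $T_h\setminus H=\{h\}$, and
\begin{equation}\label{eq:b}
b(T)\equiv|T\setminus H|\pmod 2\qquad\text{for all }T\in\L.
\end{equation}
\end{lemma}

\begin{proof}
A minimal member $S$ belongs to $\L$ and has $b(S)=1$. Suppose that $T\in\L$ is a nonempty proper subset of $S$. Then $T$ and $S+T$ are both proper subsets of $S$ in $\L$, and $b$ equals $1$ on one of them. This contradicts the minimality of $S$.

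Now let $H$ be a maximal non-member, so that $b$ vanishes on the members of $\L$ contained in $H$. For $h\notin H$, the set $H\cup\{h\}$ contains some $T_h\in\L$ with $b(T_h)=1$, and necessarily $h\in T_h$. Given $T\in\L$, the set $T+\sum_{h\in T\setminus H}T_h$ belongs to $\L$ and is contained in $H$. Applying $b$ to it gives Equation~\eqref{eq:b}.
\end{proof}

\subsection{Flips that do not depend on the fibre}

Our first application twists the simultaneous flips by multiplication in a finite field.

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Suppose first that $n=2m$. Fix a linear isomorphism between $\B_m$ and the field $\FF_{2^m}$, and view the members of $\B_n$ as pairs $(P,Q)$ of field elements. Let
$$\L_t=\{(P,tP):P\in\FF_{2^m}\}\quad\text{for }t\in\FF_{2^m},\qquad \L_\infty=\{(0,Q):Q\in\FF_{2^m}\}.$$
Note that $\L_1$ is the space of simultaneous flips. These $2^m+1$ subspaces have dimension $m$, and any two of them meet only in the empty set. Hence $\L_s+\L_t=\B_n$ for $s\neq t$.

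Fix $e\in[n]$, and let $b:\B_n\to\FF_2$ be the linear map with $b(T)=1$ if and only if $e\in T$. For each $t$, define the upset
$$\U_t=\{S\in\B_n:S\cup\{e\}\in\U(\L_t,b)\}.$$
By Lemma~\ref{lem:border}, it suffices to show that these upsets have pairwise disjoint borders.

Membership of $S$ in $\U_t$ does not depend on whether $e\in S$. Thus minimal members omit $e$ and maximal non-members contain $e$, so no set is a minimal member of one upset and a maximal non-member of another.

If $Y$ is a minimal member of $\U_t$, then $Y\cup\{e\}$ contains some $T\in\L_t$ with $e\in T$. Since $T\setminus\{e\}\in\U_t$, we have $T=Y\cup\{e\}$. This nonempty set lies in only one of the subspaces, so $Y$ determines $t$.

If $H$ is a maximal non-member of $\U_t$, then, because $e\in H$, it is also a maximal non-member of $\U(\L_t,b)$. Suppose that this happens for two indices $s\neq t$. Both sides of Equation~\eqref{eq:b} are linear in $T$, so the equation holds on $\L_s+\L_t=\B_n$. But it fails for $T=\{e\}$.

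For $n=2m+1$, use the upsets $\{S\in\B_n:S\setminus\{n\}\in\U_t\}$. They have the same minimal members as before, and their maximal non-members are the previous ones with $n$ added.
\end{proof}

\subsection{Flips adapted to the fibre}\label{sec:adapted}

Fix a family $\F\subseteq\B_n$ with $\emptyset\in\F$. We look for a large space of flips that has no circuit in $\F$, and we describe it as a kernel.

A {\em labeling} of a set $K\subseteq[n]$ is a map $v:K\to V$, where $V$ is a vector space. The {\em dimension} of the labeling is $\dim V$. For $T\subseteq K$, write $v(T)=\sum_{i\in T}v(i)$, and let
$$\L_v=\{T\subseteq K:v(T)=0\}.$$
The circuits of $v$ are those of $\L_v$. A set $T\subseteq K$ is {\em independent} if it has no nonempty subset in $\L_v$, and it is {\em spanning} if its labels span $V$. An independent set has at most $\dim V$ elements, and a spanning set has at least $\dim V$ elements.

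\begin{definition}
A labeling {\em avoids} $\F$ if none of its circuits belongs to $\F$. Let $\rho(K)$ be the smallest dimension of a labeling of $K$ that avoids $\F$. A labeling of $K$ is {\em optimal} if it avoids $\F$ and has dimension $\rho(K)$. We write $a=\rho([n])$.
\end{definition}

A labeling by linearly independent vectors has no circuits, so $\rho(K)$ is well defined. In an optimal labeling the set $K$ is spanning, since otherwise $V$ could be replaced with a smaller space.

The next two propositions find members of $\F$ that imitate the lower half and the upper half of a cone.

\begin{proposition}\label{prop:lower}
Let $v:K\to V$ be an optimal labeling. For every $w\in V$, there is an independent set $T\subseteq K$ with $T\in\F$ and $v(T)=w$.
\end{proposition}

\begin{proof}
For $w=0$, take $T=\emptyset$. For $w\neq0$, compose $v$ with the projection onto $V/\{0,w\}$. The new labeling has dimension less than $\rho(K)$, so it has a circuit $T\in\F$. This means that $v(T)\in\{0,w\}$, and that $v(T')\notin\{0,w\}$ for every nonempty proper subset $T'$ of $T$. If $v(T)=0$, then $T$ would be a circuit of $v$, which is impossible. Hence $v(T)=w$, and $T$ is independent.
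\end{proof}

\begin{proposition}\label{prop:upper}
Let $v$ be an optimal labeling of $[n]$. There are $2^{n-a}$ upsets with no minimal member in $\F$, such that all their maximal non-members are spanning, and no set is a maximal non-member of two of them. In particular, if $\F$ is a fibre, then it has at least $2^{n-a}$ spanning members.
\end{proposition}

\begin{proof}
The space $\L_v$ has dimension $n-a$, so there are $2^{n-a}$ linear maps $b:\L_v\to\FF_2$. We apply Lemma~\ref{lem:flip} to the upsets $\U(\L_v,b)$. Their minimal members are circuits, so they are not in $\F$. If $H$ is a maximal non-member, then $v(h)=v(T_h\setminus\{h\})$ lies in the span of the labels of $H$ for every $h\notin H$, and so $H$ is spanning. By Equation~\eqref{eq:b}, the set $H$ determines $b$. Finally, a fibre meets the border of each of these upsets, by Lemma~\ref{lem:border}.
\end{proof}

For a fibre, we now have $2^a$ independent members and $2^{n-a}$ spanning members. We cannot just add these numbers, because a set of size $a$ may be of both kinds. The following theorem, whose proof is the subject of Section~\ref{sec:proofs}, deals with this overlap.

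\begin{theorem}\label{thm:label}
If $a\ge2$, then there is an optimal labeling of $[n]$ with one of the following properties:
\begin{enumerate}
\item[(i)] at least $2^a$ members of $\F$ are not spanning;
\item[(ii)] exactly $a$ elements of $[n]$ have nonzero labels.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cones in the statement are fibres of size $c_n$. It remains to show that any fibre $\F$ with $|\F|\le c_n$ is one of these cones.

For $n\le2$, this holds because $\F$ must contain a set of each size. For $n=3$ we have $c_3=5$, and there are five disjoint maximal antichains: $\{\emptyset\}$, $\{[3]\}$, and $\{\{i\},[3]\setminus\{i\}\}$ for $i\in[3]$. So $\F$ has exactly one member in each of them and no other members. It also contains sets of sizes $1$ and $2$. If it has just one member of size $1$, it is the cone of that member. Otherwise it has just one member of size $2$, and it is the cone of that member.

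Now let $n\ge4$. Then $c_n<2^{\cn+1}\le2^{n-1}$, so Proposition~\ref{prop:upper} forces $a\ge2$. Take a labeling as in Theorem~\ref{thm:label}. Property (i), together with Proposition~\ref{prop:upper}, would give $|\F|\ge2^a+2^{n-a}>c_n$. Hence property (ii) holds.

Let $J$ be the set of elements with nonzero labels. Their labels form a basis, so the independent sets are the $2^a$ subsets of $J$, and the spanning sets are the $2^{n-a}$ supersets of $J$. By Propositions~\ref{prop:lower} and~\ref{prop:upper}, all of these sets belong to $\F$, that is, $\C(J)\subseteq\F$. Since $|\F|\le c_n$, we conclude that $\F=\C(J)$ and $|J|\in\{\fn,\cn\}$.
\end{proof}

\section{Monotone Boolean functions}\label{sec:boolean}

An upset is the set of true points of a monotone Boolean function of $n$ variables, where we allow the two constant functions. Its border consists of the minimal true points and the maximal false points.

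Given such a function, there is a simple way to find a point of its border. Evaluate the function at a fixed set $S$. If $S$ is true, descend to a minimal true point, and if $S$ is false, ascend to a maximal false point. This procedure has $2^{|S|}$ possible outputs of the first kind and $2^{n-|S|}$ of the second kind. The results of Section~\ref{sec:adapted} show that no rule can do better on the product of these two numbers.

\begin{corollary}\label{cor:product}
Let $\X,\Z\subseteq\B_n$ be such that every monotone Boolean function has a minimal true point in $\X$ or a maximal false point in $\Z$. Then there is an integer $a$ with $0\le a\le n$ such that $|\X|\ge2^a$ and $|\Z|\ge2^{n-a}$. In particular, $|\X|\,|\Z|\ge2^n$.
\end{corollary}

\begin{proof}
The function that is always true shows that $\emptyset\in\X$. Take $\F=\X$ in Section~\ref{sec:adapted}. Proposition~\ref{prop:lower} gives $|\X|\ge2^a$. Each of the $2^{n-a}$ upsets in Proposition~\ref{prop:upper} has a maximal non-member in $\Z$, and these sets are distinct.
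\end{proof}

\section{Connections to work in the literature}\label{sec:related}

This section compares our results with earlier bounds, and it identifies the known ideas that enter the construction.

\subsection{Fibres and maximal chains}

Duffus, Sands and Winkler~\cite{DSW} showed that every fibre of $\B_n$ contains at least $n!/2^{n-1}$ maximal chains. They also found fibres that are minimal under inclusion but are not cones, so the characterization in Theorem~\ref{thm:main} does not extend to minimal fibres.

The bound of Andoni, Dallant, Kozma and Yu~\cite[Theorem~1.4]{ADKY} combines this count of chains with estimates for the size of a family that contains many maximal chains. They point out that their approach cannot go beyond $2^{0.38531n}$. Our proof does not count chains.

Minimum fibres in other distributive lattices were studied by Duffus and Sands~\cite{DS}. Lemma~\ref{lem:border} is an elementary counterpart of the splitting property of Ahlswede, Erd\H{o}s and Graham~\cite{AEG}, which goes in the other direction and divides a maximal antichain into two parts, generating an upset and a downset that together cover the lattice.

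\subsection{Binary matroids and blocking sets}

A labeling is a representation of a binary matroid. The upsets $\U(\L,b)$ correspond to ports of binary matroids, which go back to Lehman~\cite{Leh}, and to the monotone span programs over $\FF_2$ of Karchmer and Wigderson~\cite{KW}. Lemma~\ref{lem:flip} is a form of the standard duality between circuits and cocircuits. The subspaces $\L_t$ in the proof of Theorem~\ref{thm:disjoint} form the classical Desarguesian spread.

Proposition~\ref{prop:lower} is a version for circuits of the bound of Bose and Burton~\cite{BB}, which says that a set of nonzero vectors meeting every subspace of $\FF_2^n$ of dimension $n-a+1$ has at least $2^a-1$ elements. The parameter $\rho$ is similarly analogous to the critical exponent of Crapo and Rota~\cite{CR}. We are not aware of a previous use of these notions for fibres.

\subsection{The LYM inequality}

The {\em Lubell mass} of a family $\A\subseteq\B_n$ is $\ell(\A)=\sum_{T\in\A}\binom{n}{|T|}^{-1}$. The LYM inequality states that $\ell(\A)\le1$ for every antichain. Theorem~\ref{thm:disjoint} determines, up to a factor of order $n$, how small the mass of a maximal antichain can be.

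\begin{corollary}
For $n\ge2$, the minimum Lubell mass of a maximal antichain in $\B_n$ lies between $2^{-\cn}$ and $(n+1)\,2^{-\fn}$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:disjoint}, because $\ell(\B_n)=n+1$. For the lower bound, let $S$ be a uniformly random set of size $s=\fn$. A set of size $k$ belongs to $\C(S)$ with probability $\binom{s}{k}/\binom{n}{k}$ if $k\le s$, and $\binom{n-s}{k-s}/\binom{n}{k}$ if $k\ge s$. Both numerators are at most $2^{\cn}$. A maximal antichain $\A$ always meets $\C(S)$, so $1\le2^{\cn}\ell(\A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:label}}\label{sec:proofs}

We keep the notation of Section~\ref{sec:adapted}. The theorem will be deduced from Lemmas~\ref{lem:start} and~\ref{lem:finish}, after two lemmas on extending labelings.

If $v:K\to V$ is a labeling and $J\subseteq[n]\setminus K$, let $v\oplus J$ be the labeling of $K\cup J$ in $V\oplus\FF_2^J$ that agrees with $v$ on $K$ and assigns the standard basis vectors of $\FF_2^J$ to the elements of $J$. The $\FF_2^J$-component of $(v\oplus J)(T)$ is the indicator vector of $T\cap J$. Thus $v\oplus J$ has the same circuits as $v$, and each of its spanning sets contains $J$. Since restricting a labeling creates no new circuits, we have
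\begin{equation}\label{eq:rho}
\rho(K)\le\rho(K\cup J)\le\rho(K)+|J|.
\end{equation}

Call a set $J\subseteq[n]$ {\em free} if $\rho([n]\setminus J)=a-|J|$. In that case, $v\oplus J$ is an optimal labeling of $[n]$ for every optimal labeling $v$ of $[n]\setminus J$. Call a set {\em small} if it has fewer than $a$ elements. A small set is not spanning in any optimal labeling of $[n]$.

\begin{lemma}\label{lem:extend}
Let $v:K\to V$ be a labeling that avoids $\F$, let $d\in[n]\setminus K$, and let $w\in V$. Suppose that the extension of $v$ that gives $d$ the label $w$ does not avoid $\F$. Then $\F$ has a member $T\cup\{d\}$, where $T\subseteq K$ is independent and $v(T)=w$.
\end{lemma}

\begin{proof}
The extension has a circuit in $\F$. This circuit contains $d$, because $v$ avoids $\F$. Removing $d$ from it leaves an independent set whose labels add up to $w$.
\end{proof}

\begin{lemma}\label{lem:count}
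Let $E\subseteq[n]$ and $0\le s<\rho(E)$. Let $K$ be a maximal subset of $E$ with $\rho(K)\le s$, and let $D=E\setminus K$. Then $\rho(K)=s$ and $|D|\ge\rho(E)-s$. Moreover, $\F$ has at least $(|D|+1)2^s$ members that are contained in $E$, have size at most $s+1$, and contain at most one element of $D$.
\end{lemma}

\begin{proof}
Such a set $K$ exists because $\rho(\emptyset)=0$. By~\eqref{eq:rho}, we have $|D|\ge\rho(E)-s>0$. For each $d\in D$, the maximality of $K$ gives $s<\rho(K\cup\{d\})\le\rho(K)+1$, and so $\rho(K)=s$.

Let $u:K\to W$ be an optimal labeling. Proposition~\ref{prop:lower} gives $2^s$ independent members of $\F$ contained in $K$. For $d\in D$, no extension of $u$ to $d$ with a label in $W$ avoids $\F$. Lemma~\ref{lem:extend} then gives, for each pair $(d,w)\in D\times W$, a member $T\cup\{d\}$ with $T\subseteq K$ independent and $u(T)=w$. Different pairs give different members.
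\end{proof}

\begin{lemma}\label{lem:start}
If $a\ge2$, then either $\F$ has at least $2^a$ small members, or there is a nonempty free set.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} with $E=[n]$ and $s=a-2$, so that $|D|\ge2$. If $|D|\ge3$, we get at least $4\cdot2^{a-2}$ members of size at most $a-1$. If $|D|=2$, then $\rho([n]\setminus D)=a-2$, and so $D$ is free.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $J$ be a free set that is maximal under inclusion, and suppose that $0<|J|<a$. Then there is an optimal labeling of $[n]$ in which at least $2^a$ members of $\F$ are not spanning.
\end{lemma}

\begin{proof}
Let $E=[n]\setminus J$ and $k=\rho(E)=a-|J|$, so that $1\le k<a$. Let $v_0$ be any optimal labeling of $E$.

By Proposition~\ref{prop:lower} applied to $v_0\oplus J$, for each $J'\subseteq J$ there are at least $2^k$ independent members $T\in\F$ with $T\cap J=J'$. They have size at most $k+|J'|$, so they are small unless $J'=J$. Summing over the nonempty proper subsets $J'$ of $J$, we get
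$$(2^{|J|}-2)\,2^k=2^a-2^{k+1}$$
small members that meet $J$ but do not contain it. Therefore, it is enough to find an optimal labeling of $[n]$ and $2^{k+1}$ members of $\F$ that are not spanning in it, each of which is either disjoint from $J$ or contains $J$. Note that sets disjoint from $J$ are not spanning in $v_0\oplus J$, since $J\neq\emptyset$.

Apply Lemma~\ref{lem:count} to $E$ with $s=k-1$. Let $K$ and $D$ be as in that lemma, and let $u:K\to W$ be an optimal labeling, so that $\dim W=k-1$. If $D$ had only one element, then $J\cup D$ would be free, contradicting the maximality of $J$. If $|D|\ge3$, the lemma gives $2^{k+1}$ members disjoint from $J$, and we are done. So we may assume that $D=\{c,c'\}$.

The lemma now gives $3\cdot2^{k-1}$ members that are disjoint from $J$ and do not contain both $c$ and $c'$. They have size at most $k$, so they are small. We need $2^{k-1}$ more members. To find them, consider the labeling $u\oplus\{c\}$, with values in $W\oplus\FF_2$, and its $2^{k-1}$ extensions to $E$ in which $c'$ gets a label of the form $(w,1)$. At least one of the following three cases occurs.

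\smallskip

{\em Case 1: none of these extensions avoids $\F$.} For each $w\in W$, Lemma~\ref{lem:extend} gives a member $T\cup\{c'\}$, where $T\subseteq K\cup\{c\}$ and the labels of $T$ add up to $(w,1)$. The last coordinate forces $c\in T$. These $2^{k-1}$ members contain both $c$ and $c'$, so they have not been counted yet. They are disjoint from $J$, and the labeling $v_0\oplus J$ has the required property.

\smallskip

{\em Case 2: one of the extensions, say $v_1$, avoids $\F$, and $\{c,c'\}$ is free.} The labeling $v_1$ of $E$ has dimension $k$, so it is optimal. The last coordinate of $v_1(i)$ is $1$ exactly when $i\in\{c,c'\}$. Apply Proposition~\ref{prop:lower} to $v_1\oplus J$ and to the vectors $(w,1,\mathbf{1})$, where $w\in W$ and $\mathbf{1}$ denotes an all-ones vector. We obtain $2^{k-1}$ members of $\F$ that contain $J$ and exactly one of $c$ and $c'$.

Since $\{c,c'\}$ is free, there is an optimal labeling of $[n]$ of the form $v_2\oplus\{c,c'\}$. Its spanning sets contain both $c$ and $c'$, so these $2^{k-1}$ members are not spanning in it. All the members counted earlier are small, so they are not spanning in it either.

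\smallskip

{\em Case 3: $\{c,c'\}$ is not free.} The complement of $\{c,c'\}$ in $[n]$ is $K\cup J$, and so $\rho(K\cup J)>a-2$ by~\eqref{eq:rho}. Choose $d\in J$. The labeling $u\oplus(J\setminus\{d\})$ avoids $\F$ and has dimension $(k-1)+(|J|-1)=a-2$. Hence no extension of it to $d$, with values in the same space, avoids $\F$. Applying Lemma~\ref{lem:extend} to the vectors $(w,\mathbf{1})$ with $w\in W$, we obtain $2^{k-1}$ members that contain $J$ and have size at most $a-1$. In this case all the members that we have counted are small, and any optimal labeling of $[n]$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
If $\F$ has at least $2^a$ small members, then every optimal labeling of $[n]$ satisfies~(i). Otherwise, by Lemma~\ref{lem:start}, there is a nonempty free set $J$, which we may take to be maximal under inclusion. Note that $|J|\le a$. If $|J|<a$, then Lemma~\ref{lem:finish} gives a labeling that satisfies~(i). If $|J|=a$, then $[n]\setminus J$ has an optimal labeling $v$ of dimension $0$, and $v\oplus J$ satisfies~(ii).
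\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} shows that cones minimize the number of sets in a fibre. They may also minimize the number of maximal chains. The smallest cones contain $\fn!\,\cn!$ maximal chains, which exceeds the lower bound from~\cite{DSW} by a factor of order $\sqrt n$.

\begin{problem}
Does every fibre of $\B_n$ contain at least $\fn!\,\cn!$ maximal chains?
\end{problem}

For the corresponding packing problem, Theorem~\ref{thm:disjoint} leaves a constant factor between the bounds $2^{\fn}+1$ and $c_n$.

\begin{problem}
Determine the maximum number of pairwise disjoint maximal antichains in $\B_n$.
\end{problem}

Finally, Lemma~\ref{lem:border} holds in every finite poset, but our flips rely on each coordinate having two values.

\begin{problem}
In a finite product of chains, is there always a cone among the fibres of minimum size?
\end{problem}

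\begin{thebibliography}{99}

\bibitem{AEG} R. Ahlswede, P. L. Erd\H{o}s and N. Graham, A splitting property of maximal antichains, {\em Combinatorica} 15 (1995), 475--480.

\bibitem{ADKY} A. Andoni, J. Dallant, L. Kozma and H. Yu, Optimal chain density, entropy, and space-time tradeoffs for the TSP, preprint, 2026, arXiv:2607.11311.

\bibitem{BB} R. C. Bose and R. C. Burton, A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes, {\em J. Combin. Theory} 1 (1966), 96--104.

\bibitem{CR} H. H. Crapo and G.-C. Rota, {\em On the Foundations of Combinatorial Theory: Combinatorial Geometries}, MIT Press, 1970.

\bibitem{DS} D. Duffus and B. Sands, Minimum sized fibres in distributive lattices, {\em J. Aust. Math. Soc.} 70 (2001), 337--350.

\bibitem{DSW} D. Duffus, B. Sands and P. Winkler, Maximal chains and antichains in Boolean lattices, {\em SIAM J. Discrete Math.} 3 (1990), 197--205.

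\bibitem{Eli} S. Elizalde, Bijections for pairs of non-crossing lattice paths and walks in the plane, {\em European J. Combin.} 49 (2015), 25--41.

\bibitem{KW} M. Karchmer and A. Wigderson, On span programs, {\em Proceedings of the Eighth Annual Structure in Complexity Theory Conference}, IEEE, 1993, 102--111.

\bibitem{Leh} A. Lehman, A solution of the Shannon switching game, {\em J. Soc. Indust. Appl. Math.} 12 (1964), 687--725.

\bibitem{LR} Z. Lonc and I. Rival, Chains, antichains, and fibres, {\em J. Combin. Theory Ser. A} 44 (1987), 207--228.

\end{thebibliography}

\end{document}
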